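\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{proposition}{\sc Proposition}[section]
\newtheorem{lemma}[proposition]{\sc Lemma}
\newtheorem{corollary}[proposition]{\sc Corollary}
\newtheorem{theorem}[proposition]{\sc Theorem}
\newtheorem{conjecture}[proposition]{\sc Conjecture}
\newtheorem{definition}[proposition]{\sc Definition}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{\sc Remark}
\numberwithin{equation}{section}

\newcommand{\id}{\mathrm{id}}
\newcommand{\ot}{\otimes}
\newcommand{\mt}{\mathbin{\dot\otimes}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\Cone}{\operatorname{Cone}}

\begin{document}
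\baselineskip=15pt

\title[The Borsuk-Ulam conjecture of type II]
{The noncommutative Borsuk-Ulam conjecture of type II for compact matrix quantum groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a non-trivial compact matrix quantum group with C*-algebra $H$ act freely on a unital C*-algebra~$A$. We prove that, if $A$ has a tracial state, then no equivariant $*$-homomorphism maps $H$ into the equivariant join $A\circledast^\delta H$. This establishes the Borsuk-Ulam conjecture of type~II, as formulated by D\k{a}browski, Hajac and Neshveyev, for all compact matrix quantum groups, with a trace in place of a character. In particular, none of these quantum groups is contractible. Next, we study the classifying space obtained by iterating the join. We prove an Atiyah-Segal completion theorem for $q$-deformed compact semisimple Lie groups, for free orthogonal and unitary quantum groups, and for quantum permutation groups. The completion theorem fails for certain group duals, whose associated vector bundles are all stably trivial although the principal bundles are not trivial.
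\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
\noindent
This paper has two aims. The first is to prove \cite[Conjecture~3.1]{dhn}, in a stronger form, for every compact matrix quantum group (Theorem~\ref{main}). The second is to carry the K-theoretic analysis of \cite{dhn} from a single join to the whole classifying space (Theorem~\ref{AS}).

\subsection{Around the classical Milnor construction}
For a compact group $G$, write $E_nG$ for the join of $n+1$ copies of $G$, and put $B_nG:=E_nG/G$. Two classical theorems express how far the principal bundles $E_nG\to B_nG$ are from being trivial. The first one deals with $n=1$.

\begin{theorem}[\cite{h-b79}]\label{cl1}
A non-trivial compact Hausdorff group $G$ is not contractible. Equivalently, the bundle $E_1G\to B_1G$ is not trivial.
\end{theorem}

The second one deals with all $n$ at once. A morphism of inverse sequences of abelian groups is called a \emph{pro-isomorphism} if for every $n$ there is a $k$ such that its kernel and cokernel at level $n+k$ are mapped to zero at level~$n$. Such a morphism induces an isomorphism of inverse limits.

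\begin{theorem}[Theorem~2.1 in \cite{as69}]\label{cl2}
Let $G$ be a compact Lie group, and let $I$ be the augmentation ideal of its representation ring $R(G)$. The associated-bundle maps $R(G)/I^{n+1}\to K^*(B_nG)$ form a pro-isomorphism.
\end{theorem}

Baum, D\k{a}browski and Hajac \cite{bdh15} stated two conjectures on joins of free quantum group actions. The one of type~I generalizes the Borsuk-Ulam theorem, and the one of type~II generalizes Theorem~\ref{cl1}. Chirvasitu and Passer \cite{cp16} showed that the latter needs some hypothesis on the algebra acted upon. D\k{a}browski, Hajac and Neshveyev \cite{dhn} therefore required this algebra to have a character, and observed that the amended statement would follow from the conjecture of type~I. That conjecture has since been disproved by Chirvasitu and A.~D\k{a}browski \cite{cd26}, so type~II calls for a proof of its own.

For a compact Lie group, Theorem~\ref{cl1} holds because a closed manifold has a fundamental class. Nothing of this kind is available for compact matrix quantum groups, which include the duals of all finitely generated groups. We use a dichotomy instead. Either the counit is isolated among all representations, and then no homotopy can leave it, or the quantum group contains a classical circle, and then a homotopy can be iterated until it contradicts a computation of Chern classes on $\C P^2$. The dichotomy depends on finite generation, and we do not settle the conjecture for compact quantum groups that are not matrix quantum groups.

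\subsection{Quantum preliminaries}
Tensor products of C*-algebras are minimal, and $\odot$ is the algebraic tensor product. Unital C*-algebras are non-zero, and $*$-homomorphisms between them are unital except within Kasparov theory. Homotopies are point-norm continuous. Linear maps are applied to matrices entrywise, and $(a\mt b)_{ij}:=\sum_k a_{ik}\ot b_{kj}$.

\subsubsection{Compact matrix quantum groups \cite{w-sl87,w-sl98}}\label{cmqg}
Let $(H,\Delta)$ be a compact quantum group. A \emph{representation} of it is a unitary matrix $v$ over $H$ with $\Delta(v)=v\mt v$. The entries of all representations span a dense Hopf $*$-algebra $\cO(H)$ with counit~$\eps$. We call $(H,\Delta)$ a \emph{compact matrix quantum group} if the entries of one representation $u\in M_d(H)$ generate $\cO(H)$ as a $*$-algebra, and \emph{non-trivial} if $H\ne\C$.

The Haar state $h$ is faithful on $\cO(H)$. If it is faithful on $H$, then $H$ is \emph{reduced}. If it is a trace, then $(H,\Delta)$ is of \emph{Kac type}. The Ces\`aro means of the convolution powers of any faithful state converge to~$h$. The enveloping C*-algebra $H_u$ of $\cO(H)$ is again a compact quantum group, and $\eps$ extends to it. For reduced $H$, the coproduct of $\cO(H)$ extends to $*$-homomorphisms
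\begin{equation}\label{fell}
H\longrightarrow H\ot H_u\qquad\text{and}\qquad H\longrightarrow H_u\ot H
\end{equation}
(Fell absorption). We call a reduced $H$ \emph{K-amenable} if $H_u\to H$ is a KK-equivalence.

\subsubsection{Characters \cite[Section~2.1]{dhn}}\label{chars}
If $H$ has a character, then $\eps$ extends to $H$, and the characters form a compact group $G_H$ under convolution. In the matrix case, $\chi\mapsto\chi(u)$ identifies $G_H$ with a closed subgroup of $U(d)$. For a unital C*-algebra $B$, let $X(B)$ be the space of $*$-homomorphisms $H\to B$ with the point-norm topology. The group $G_H$ acts on it continuously by
\[
x\cdot\chi:=(x\ot\chi)\circ\Delta,\qquad\text{so that}\qquad (x\cdot\chi)(u)=x(u)\chi(u).
\]
A $*$-homomorphism with values in $\C1$ will be called \emph{scalar}.

\subsubsection{Actions and the equivariant join \cite{bdh15,dhn}}\label{actions}
An action of $(H,\Delta)$ on a C*-algebra $A$ is an injective $*$-homomorphism $\delta\colon A\to A\ot H$ such that $(\delta\ot\id)\circ\delta=(\id\ot\Delta)\circ\delta$ and $\delta(A)(1\ot H)$ spans a dense subspace of $A\ot H$. It is \emph{free} if $(A\ot1)\delta(A)$ also spans a dense subspace. For unital $A$, the \emph{equivariant join} is
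\[
A\circledast^\delta H:=\{f\in C([0,1],A\ot H)\mid f(0)\in\C\ot H,\ f(1)\in\delta(A)\},
\]
with the action $\id\ot\Delta$.

The Peter-Weyl subalgebra $\mathcal{P}_H(A):=\delta^{-1}(A\odot\cO(H))$ is dense in~$A$. If $H$ is reduced, then the restriction of $\delta$ to it extends to
\begin{equation}\label{lift}
\tilde\delta\colon A\longrightarrow A\ot H_u,\qquad (\id\ot\eps)\circ\tilde\delta=\id.
\end{equation}
Indeed, $\delta$ followed by the first map in \eqref{fell} takes values in $\delta(A)\ot H_u\cong A\ot H_u$, as one sees on $\mathcal{P}_H(A)$.

\subsubsection{Iterated joins and associated modules}\label{joins}
Put $E_0:=H$ and $E_{n+1}:=E_n\circledast^\delta H$. Let $B_n\subseteq E_n$ be the fixed-point subalgebra. Applying the Haar state to the last leg shows that the fixed points of $\id\ot\Delta$ in $A\ot H$ are $A\ot1$. Therefore $B_0=\C$ and
\begin{equation}\label{Bn}
B_{n+1}=\{f\in C([0,1],E_n)\mid f(0)\in\C,\ f(1)\in B_n\}.
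\end{equation}
Evaluation at the end points gives exact sequences
\begin{gather}
0\longrightarrow C_0((0,1),E_n\ot H)\longrightarrow E_{n+1}\longrightarrow H\oplus E_n\longrightarrow0,\label{exE}\\
0\longrightarrow C_0((0,1),E_n)\longrightarrow B_{n+1}\longrightarrow \C\oplus B_n\longrightarrow0.\label{exB}
\end{gather}
In particular, we have restriction maps $E_{n+1}\to E_n$ and $B_{n+1}\to B_n$. The inverse sequence $(B_n)_n$ plays the role of the classifying space. If $H=C(G)$, then $E_n\cong C(E_nG)$ and $B_n\cong C(B_nG)$.

Given a representation $v$, define matrices $w_n$ over $E_n$ by
\begin{equation}\label{wn}
w_0:=v,\qquad w_{n+1}(t):=\begin{pmatrix}\sqrt{t}\;\delta(w_n)\\ \sqrt{1-t}\;(1\ot v)\end{pmatrix}.
\end{equation}
By induction, $w_n^*w_n=1$ and $\delta(w_n)=w_n\mt v$. Hence $(w_n^*\ot1)\delta(w_n)=1\ot v$, so the action on $E_n$ is free. Also, $p_n:=w_nw_n^*$ is a projection over~$B_n$. In the picture \eqref{Bn},
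\begin{equation}\label{pn}
p_{n+1}(t)=\begin{pmatrix}t\,p_n&\sqrt{t(1-t)}\,w_n\\ \sqrt{t(1-t)}\,w_n^*&1-t\end{pmatrix}.
\end{equation}
The left $B_n$-module associated with $E_n$ via $v$ consists of the rows $a$ over $E_n$ satisfying $\delta(a)=a\mt v$. The map $a\mapsto aw_n^*$ identifies it with the module defined by~$p_n$. Writing $R$ for the representation ring of $(H,\Delta)$, we obtain additive maps
\begin{equation}\label{alpha}
\alpha_n\colon R\longrightarrow K_0(B_n),\qquad [v]\longmapsto[p_n],
\end{equation}
compatible with restriction. We denote the kernel of $\alpha_0=\dim\colon R\to\Z$ by~$I$.

\section{The conjecture of type II for compact matrix quantum groups}

\begin{conjecture}[Conjecture~3.1 in \cite{dhn}]\label{conj}
Suppose that a non-trivial compact quantum group $(H,\Delta)$ acts freely on a unital C*-algebra $A$ that has a character. Then
\begin{equation}\label{II}
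\text{there is no equivariant $*$-homomorphism }\ H\longrightarrow A\circledast^\delta H.
\end{equation}
\end{conjecture}

In \cite{dhn}, this is obtained in the following cases:
\begin{enumerate}
\item \emph{$G_H$ has a non-trivial torsion element} \cite[Corollary~3.2]{dhn}. A related result, which again passes through a classical subgroup, is in \cite{ghtw}.
\item \emph{$H$ is finite dimensional} \cite[Theorem~2.10]{dhn}.
\item \emph{Some representation has a non-zero class in $K_1(H)$} \cite[Corollary~3.6]{dhn}.
\end{enumerate}
None of these covers, for example, the dual of an infinite perfect group. Our main result makes no assumption on characters, dimension or K-theory of~$H$.

\begin{theorem}\label{main}
Let a non-trivial compact matrix quantum group $(H,\Delta)$ act freely on a unital C*-algebra~$A$. Then \eqref{II} holds in each of the following cases:
\begin{enumerate}
\item[(a)] $A$ has a tracial state;
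\item[(b)] $H$ is reduced or has a character, and $[1]\in K_0(A\ot A)$ has infinite order.
\end{enumerate}
In particular, Conjecture~\ref{conj} is true for all compact matrix quantum groups.
\end{theorem}

The two halves of the dichotomy are treated in the next two subsections. The third one removes the assumption that $H$ has a character.

\subsection{Representations close to the counit}
The next proof imitates the construction of one-parameter subgroups as limits of high powers of small elements \cite{mz55}. We take powers of states, and the limit turns out to be classical.

\begin{theorem}\label{nss}
Let $(H,\Delta)$ be a compact matrix quantum group such that $H$ has a character and $G_H$ is finite. Then there is an $r>0$ such that, for every unital C*-algebra $B$, the only $x\in X(B)$ with $\|x(u)-1\|<r$ is $\eps(\cdot)1$.
\end{theorem}

\begin{proof}
We first note that a state $\varphi$ on $H$ for which the matrix $\varphi(u)$ is unitary is a character. Indeed, then
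\[
\sum_{i,j}\varphi(u_{ij}^*u_{ij})=\sum_{i,j}\varphi(u_{ij}u_{ij}^*)=d=\sum_{i,j}|\varphi(u_{ij})|^2.
\]
By the equality case of the Cauchy-Schwarz inequality, the cyclic vector of the GNS representation is an eigenvector of all $u_{ij}$ and $u_{ij}^*$. So this representation is one dimensional.

Suppose that no $r$ works. Then there are $*$-homomorphisms $x_n\colon H\to D_n$ such that the unitaries $U_n:=x_n(u)$ satisfy
\[
0<r_n:=\|U_n-1\|\longrightarrow0.
\]
Some entry of $U_n-1$ has norm at least $r_n/d$, and some state $\omega_n$ on $D_n$ has absolute value at least $r_n/(2d)$ on this entry. Put
\[
\varphi_n:=\omega_n\circ x_n,\qquad Y_n:=r_n^{-1}(\varphi_n(u)-1)\in M_d(\C).
\]
As states are completely contractive, $1/(2d)\le\|Y_n\|\le1$. Passing to a subsequence, we may assume that $Y_n\to Y\ne0$. Applying $\omega_n$ to
\[
(U_n-1)+(U_n-1)^*=-(U_n-1)^*(U_n-1)
\]
gives $\|Y_n+Y_n^*\|\le r_n$. Hence $Y^*=-Y$.

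Now fix $s>0$, and let $m_n:=\lceil s/r_n\rceil$. The convolution powers $\varphi_n^{*m_n}$ are states on $H$, and
\[
\varphi_n^{*m_n}(u)=(1+r_nY_n)^{m_n}\longrightarrow e^{sY}.
\]
Any weak* cluster point $\varphi$ of these states satisfies $\varphi(u)=e^{sY}$. This matrix is unitary, so $\varphi$ is a character. Thus $e^{sY}\in G_H$ for all $s>0$, contradicting the finiteness of~$G_H$.
\end{proof}

\subsection{Translations are not null-homotopic}
A $*$-homomorphism $\psi\colon H\to A$ can be regarded as a family of points of the quantum group, and $(\psi\ot\id)\circ\Delta$ as the corresponding family of left translations. The next proof uses the standard passage from a null-homotopic equivariant map to a map out of a join (see, e.g., \cite{cdt,cd26}). Here the coefficient algebra grows at each step.

\begin{proposition}\label{core}
Let $(H,\Delta)$ be a non-trivial compact matrix quantum group such that $H$ has a character. Let $\psi\colon H\to A$ be a $*$-homomorphism into a unital C*-algebra. If
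\[
(\psi\ot\id)\circ\Delta\colon H\longrightarrow A\ot H
\]
is homotopic to a scalar $*$-homomorphism, then $G_H$ is infinite and $[1]\in K_0(A\ot A)$ has finite order.
\end{proposition}

\begin{proof}
Let $(\gamma_t)_t$ be a homotopy with $\gamma_0=\chi(\cdot)1$, where $\chi\in G_H$, and $\gamma_1=(\psi\ot\id)\circ\Delta$.

Assume first that $G_H$ is finite. The set of $t$ with $\gamma_t\cdot\chi^{-1}=\eps(\cdot)1$ is closed and contains~$0$. It is open by Theorem~\ref{nss}, so it contains~$1$. This means that $\psi(u)\mt u=\chi(u)$, that is,
\[
1\ot u=\psi(u)^*\chi(u)\ot1.
\]
Hence the entries of $u$ are scalars and $H=\C$, contrary to our assumption.

Thus $G_H$ is an infinite compact Lie group, and it contains a circle~$\T$. After conjugating $u$ by a scalar unitary, the character $z\in\T$ sends $u$ to
\[
\rho(z)=\operatorname{diag}(z^{k_1},\dots,z^{k_d}),
\]
where the integers $k_i$ are not all zero. For any unital C*-algebra $B$, define
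\[
F_t\colon X(B)\longrightarrow X(A\ot B),\qquad F_t(x):=(\id\ot x)\circ\gamma_t.
\]
This is jointly continuous in $t$ and~$x$. The map $F_0$ is constant. The map $F_1$ is $\T$-equivariant because $F_1(x)(u)=\psi(u)\mt x(u)$. Consequently, a continuous equivariant map $f\colon Z\to X(B)$ from a compact $\T$-space yields a continuous map
\begin{equation}\label{step}
Z*\T\longrightarrow X(A\ot B),\qquad [t,y,z]\longmapsto F_t\big(f(yz^{-1})\big)\cdot z.
\end{equation}
Indeed, the right-hand side is independent of $y$ for $t=0$ and independent of $z$ for $t=1$. The map \eqref{step} is equivariant for the diagonal action on the join.

Apply this construction twice, starting from the inclusion $\T\subseteq X(\C)$. Since $\T*\T*\T$ is the sphere $S^5\subseteq\C^3$ with the scalar action, we get an equivariant map $S^5\to X(A\ot A)$. Evaluating it at $u$ gives a continuous unitary-valued function
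\[
W\colon S^5\longrightarrow M_d(A\ot A),\qquad W(yz)=W(y)\rho(z).
\]
Let $s(y)$ be the scalar matrix whose $i$-th column is $y^{\ot k_i}$ for $k_i\ge0$ and $\bar y^{\ot|k_i|}$ for $k_i<0$, the columns being placed in mutually orthogonal summands. Then $s^*s=1$ and $s(yz)=s(y)\rho(z)$. The projection $p:=ss^*$ describes the bundle $\bigoplus_i\ell^{\ot k_i}$, where $\ell$ is the tautological line bundle on $\C P^2$. The function $sW^*$ is $\T$-invariant, so it is an isometry over $C(\C P^2)\ot A\ot A$, with range projection $p\ot1$. Therefore
\[
([p]-d)\ot[1]=0\quad\text{in}\quad K^0(\C P^2)\ot_\Z K_0(A\ot A)\cong K_0\big(C(\C P^2)\ot A\ot A\big).
\]
The component of the Chern character of $[p]-d$ in $H^4(\C P^2;\mathbb{Q})$ is $\frac12\sum_ik_i^2\,c_1(\ell)^2\ne0$. Thus $[p]-d$ is a non-zero element of the free abelian group $K^0(\C P^2)$, and $[1]$ must have finite order.
\end{proof}

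\subsection{Arbitrary C*-completions}

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose that $\varphi\colon H\to A\circledast^\delta H$ is an equivariant $*$-homomorphism. Let $\varphi_t\colon H\to A\ot H$ be its evaluation at~$t$. For a representation $v$, equivariance reads $(\id\ot\Delta)(\varphi_t(v))=\varphi_t(v)\mt v$. Hence the entries of $\varphi_t(v)(1\ot v)^*$ are fixed points, so they belong to $A\ot1$. It follows that $\varphi_t(\cO(H))\subseteq A\odot\cO(H)$, and that
\[
\pi_t:=(\id\ot\eps)\circ\varphi_t\colon\cO(H)\longrightarrow A
\]
is a $*$-homomorphism with $\pi_t(v)\ot1=\varphi_t(v)(1\ot v)^*$. In particular, $\pi_t$ depends continuously on $t$, and
\begin{equation}\label{phit}
\varphi_t=(\pi_t\ot\id)\circ\Delta\quad\text{on }\cO(H).
\end{equation}
The $*$-homomorphism $\psi:=\delta^{-1}\circ\varphi_1\colon H\to A$ is equivariant, being the composition of two equivariant maps. Thus $\varphi_1=(\psi\ot\id)\circ\Delta$, so $\pi_1$ is the restriction of~$\psi$. We have obtained a path $(\pi_t)_t$ such that
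\begin{equation}\label{path}
\pi_0\text{ is scalar}\qquad\text{and}\qquad\delta\circ\pi_1=(\pi_1\ot\id)\circ\Delta.
\end{equation}

Consider case~(b). If $H$ has a character, then $\eps$, and hence each $\pi_t$, is defined on~$H$. The homotopy $\delta\circ\pi_t$ then contradicts Proposition~\ref{core}. If $H$ is reduced, we extend $\pi_t$ to $H_u$ and use \eqref{lift}. The homotopy $\tilde\delta\circ\pi_t\colon H_u\to A\ot H_u$ contradicts Proposition~\ref{core} for~$H_u$. This settles~(b). The argument for reduced $H$ used nothing but \eqref{path}, so it also proves:

\begin{lemma}\label{red}
Let a non-trivial reduced compact matrix quantum group $(H,\Delta)$ act on a unital C*-algebra $A$ such that $[1]\in K_0(A\ot A)$ has infinite order. Then no continuous path of $*$-homomorphisms $\cO(H)\to A$ satisfies \eqref{path}.
\end{lemma}

Now consider case~(a), and let $\tau$ be a tracial state on~$A$. Pairing with $\tau\ot\tau$ shows that $[1]\in K_0(A\ot A)$ has infinite order. By (b), we may assume that $H$ has no character. We pass to the tracial quotient of $H$, as in \cite[Appendix]{s-pm05}. Set
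\[
N:=\{x\in H\mid\sigma(x^*x)=0\text{ for every tracial state $\sigma$ on }H\}.
\]
This is a closed ideal, and it is proper because $\tau\circ\psi$ is a tracial state. As $H$ is separable, a countable convex combination of tracial states gives a faithful tracial state $\sigma_0$ on $H/N$. The trace $\sigma_0\ot\sigma_0$ is faithful on $H/N\ot H/N$, and its pullback to $H$ through $\Delta$ is a trace. Hence $\Delta$ descends to $H/N$, and the cancellation laws are inherited. The Haar state of $H/N$ is a limit of averages of convolution powers of $\sigma_0$, so it is tracial.

Let $L$ be the reduced form of $H/N$, and let $q\colon H\to L$ be the quotient map. Then $L$ is a reduced compact matrix quantum group with a faithful tracial state. It is non-trivial because $H$ has no character. The map $q$ restricts to a surjection of Hopf $*$-algebras $\cO(H)\to\cO(L)$ with kernel $\cO(H)\cap N$.

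Denote by $\lambda$ the GNS representation of $\tau$, and put
\[
D:=\lambda(A)\ot L,\qquad\theta:=(\lambda\ot q)\circ\delta\colon A\longrightarrow D.
\]
The algebra $D$ carries the action $\id\ot\Delta$ of~$L$. Both $D$ and $D\ot L$ have faithful tracial states, so $(\theta\ot q)\circ\varphi_t\colon H\to D\ot L$ vanishes on~$N$. For $x\in\cO(H)\cap N$, this and \eqref{phit} give
\[
\big((\theta\circ\pi_t)\ot q\big)(\Delta(x))=0\quad\text{in }D\odot\cO(L).
\]
Applying the counit of $\cO(L)$, we get $\theta(\pi_t(x))=0$. Hence $\theta\circ\pi_t$ descends to a continuous path $\pi_t'\colon\cO(L)\to D$. Clearly, $\pi'_0$ is scalar. Since $\theta\circ\pi_1=((\lambda\circ\psi)\ot q)\circ\Delta$, coassociativity yields $(\id\ot\Delta)\circ\pi_1'=(\pi_1'\ot\id)\circ\Delta$. This contradicts Lemma~\ref{red} for $L$ and~$D$.

The last assertion of the theorem follows because a character is a tracial state.
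\end{proof}

\begin{remark}
As shown in \cite{cp16}, one cannot dispense with all assumptions on~$A$. For instance, let $\T$ act by translation on $A=C(\T)\ot B(\ell^2)$. By Kuiper's theorem, there is a path of unitaries $U_t\in A$ from $1$ to $z\ot1$. Then $z\mapsto(U_t\ot z)_t$ violates \eqref{II}. In this example $[1]=0$ in $K_0(A)$, in agreement with Theorem~\ref{main}(b).
\end{remark}

\subsection{Non-contractibility and the conjecture of type I}
Following \cite{dhn}, call a unital C*-algebra \emph{unitally contractible} if its identity map is homotopic to a scalar $*$-homomorphism. Such an algebra has a character. Taking $A=\C$ and $\psi=\eps$ in Proposition~\ref{core}, we obtain a quantum version of Theorem~\ref{cl1}:

\begin{corollary}
The C*-algebra of a non-trivial compact matrix quantum group is never unitally contractible.
\end{corollary}

The conjecture of type~I asserts that there is no equivariant $*$-homomorphism $A\to A\circledast^\delta H$. Whenever $A$ receives an equivariant $*$-homomorphism from $H$, this follows from~\eqref{II}. In particular:

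\begin{corollary}\label{AH}
Let $(H,\Delta)$ be a non-trivial compact matrix quantum group. Assume that it is of Kac type, or that $H$ has a character, or that $H$ is reduced and K-amenable. Then there is no equivariant $*$-homomorphism $H\to H\circledast^\Delta H$.
\end{corollary}

\begin{proof}
In the first two cases $H$ has a tracial state. In the third one, $H_u\ot H_u\to H\ot H$ is a KK-equivalence, and $\eps\ot\eps$ shows that $[1]$ has infinite order.
\end{proof}

\noindent
This contains the results of \cite{dhn} on finite quantum groups and on reduced C*-algebras of free groups (Theorems~2.10 and~3.8 there). It applies equally to the full and the reduced C*-algebra of every non-trivial finitely generated group.

\section{A completion theorem for the quantum classifying space}
\noindent
The K-theoretic results of \cite{dhn} concern the map $\alpha_1$ from \eqref{alpha}, whose target is the $K_0$-group of the unreduced suspension of~$H$. We now consider all the maps $\alpha_n$ together. Throughout this section, $H$ is reduced and separable. We write $K_*:=K_0\oplus K_1$ and place $R$ in even degree. We will see in Lemma~\ref{kill} that $\alpha_n$ always vanishes on $I^{n+1}$.

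\begin{definition}
We say that $(H,\Delta)$ has the \emph{completion property} if the maps $R/I^{n+1}\to K_*(B_n)$ induced by $\alpha_n$ form a pro-isomorphism.
\end{definition}

\noindent
In this case,
\[
\varprojlim K_0(B_n)\cong\varprojlim R/I^{n}\qquad\text{and}\qquad\varprojlim K_1(B_n)=0.
\]

By a \emph{free quantum group} we mean either the dual of a finitely generated free group, or a finite free product of quantum groups $U_F^+$ and $O_F^+$. Here the matrices $F$ have size at least two, and $F\bar F=\pm1$ for the orthogonal factors.

\begin{theorem}\label{AS}
The following compact quantum groups have the completion property:
\begin{enumerate}
\item all free quantum groups; for these, even $R/I^{n+1}\cong K_*(B_n)$ for every~$n$;
\item the quantum permutation groups $S_N^+$, $N\ge4$;
\item the $q$-deformations $G_q$, $q>0$, of all compact connected semisimple Lie groups.
\end{enumerate}
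\end{theorem}

\noindent
Thus the K-theory of the classifying space is $\Z[[x]]$ for $O_F^+$ and for $S_N^+$, and the group $\Z\langle\!\langle x,\bar x\rangle\!\rangle$ of power series in two non-commuting variables for~$U_F^+$. In case~(1), two representations give stably isomorphic modules over $B_n$ exactly when their difference lies in $I^{n+1}$.

\subsection{Iterated joins in equivariant KK-theory}
Write $\G:=(H,\Delta)$. We use the triangulated Kasparov category $KK^\G$ of separable C*-algebras with an action of $\G$ \cite{nv10}. It is universal for homotopy-invariant, stable and split-exact functors, and its morphisms are compositions of equivariant $*$-homomorphisms and inverses of such. Put $K^\G_*(D):=KK^\G_*(\C,D)$. Then $K_*^\G(\C)=R$, and we multiply elements of $R$ by composing morphisms. (Passing to the opposite product does not change the ideals~$I^n$.)

The group $K_*^\G(D)$ is the K-theory of the crossed product \cite{v-r02}. For a free action, the crossed product is Morita equivalent to the fixed-point algebra \cite{dy13}. This gives natural isomorphisms $K_*(B_n)\cong K_*^\G(E_n)$. Because of the equivariant isometries \eqref{wn}, they turn $\alpha_n$ into the map induced by $\C\to E_n$.

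We describe the latter map by a tower in the spirit of \cite{m-r08}. For compact groups, this approach to Theorem~\ref{cl2} is due to Arano and Kubota \cite{ak18}. For a possibly non-unital C*-algebra $D$ with an action $\delta$, let $TD:=D\ot H$ with the action $\id\ot\Delta$. The mapping cone of the equivariant map $\delta\colon D\to TD$ is
\[
JD:=\{f\in C([0,1],D\ot H)\mid f(0)=0,\ f(1)\in\delta(D)\}.
\]
With $j_D(f):=\delta^{-1}(f(1))$, we have an exact triangle
\begin{equation}\label{tri}
JD\stackrel{j_D}{\longrightarrow}D\stackrel{\delta}{\longrightarrow}TD\longrightarrow JD[1].
\end{equation}
The functor $J$ preserves homotopies. By \eqref{tri} and the five lemma, it is stable and split exact as a functor into $KK^\G$. Hence it defines an additive endofunctor of $KK^\G$, and $j$ is a natural transformation on $KK^\G$. Put
\[
j^n_D:=j_D\circ j_{JD}\circ\dots\circ j_{J^{n-1}D}\colon J^nD\longrightarrow D.
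\]
For unital $A$, denote the mapping cone of $\C\to A$ by
\[
A^\circ:=\{c\in C([0,1],A)\mid c(0)=0,\ c(1)\in\C\}.
\]

\begin{lemma}\label{tower}
There are equivariant isomorphisms $E_n^\circ\cong J^{n+1}\C$. They turn the restriction $E_{n+k}^\circ\to E_n^\circ$ into $j^k_{J^{n+1}\C}$, and the evaluation $E_n^\circ\to\C$ into $j_\C^{n+1}$.
\end{lemma}

\begin{proof}
We have $H^\circ=J\C$. So it is enough to identify $(A\circledast^\delta H)^\circ$ with $J(A^\circ)$, compatibly with the maps to~$A^\circ$. Coassociativity implies that $\delta(A)\cap(\C\ot H)=\C$.

The algebra $J(A^\circ)$ consists of the continuous functions $f\colon[0,1]^2\to A\ot H$ with
\[
f(0,t)=f(s,0)=0,\qquad f(1,t)\in\C\ot H,\qquad f(s,1)\in\delta(A).
\]
The algebra $(A\circledast^\delta H)^\circ$ consists of those that are constant on the side $s=1$ and satisfy
\[
f(0,t)=0,\qquad f(s,0)\in\C\ot H,\qquad f(s,1)\in\delta(A).
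\]
Collapse the side $s=1$ of the second square to a point. Both algebras then consist of functions on a disc whose boundary is divided into three arcs, with values in $0$, $\C\ot H$ and $\delta(A)$, respectively. Any homeomorphism that matches these arcs and preserves the parameter $s$ on the last one gives the required isomorphism.
\end{proof}

Let $M_n:=K^\G_*(J^{n+1}\C)$, and let $\mu_n\colon M_n\to R$ be induced by $j_\C^{n+1}$. The mapping-cone sequence and Lemma~\ref{tower} give
\begin{equation}\label{kercoker}
\operatorname{Ker}\alpha_n=\mu_n(M_n),\qquad K_*(B_n)/\alpha_n(R)\cong\operatorname{Ker}\mu_n.
\end{equation}
The isomorphism reverses parity and is compatible with the transition maps. For $n=0$, we see that $\mu_0$ identifies $M_0$ with~$I$. Thus every $x\in I$ has a unique lift $\tilde x\in KK^\G(\C,J\C)$.

\begin{lemma}\label{kill}
For every $n$, we have $\alpha_n(I^{n+1})=0$.
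\end{lemma}

\begin{proof}
For $y_0,\dots,y_n\in I$, set
\[
\langle y_0,\dots,y_n\rangle:=J^n\tilde y_0\circ\dots\circ J\tilde y_{n-1}\circ\tilde y_n\in M_n.
\]
By naturality, $j_\C^{n+1}\circ J^n\tilde y_0=j_\C\circ\tilde y_0\circ j_\C^n=y_0\circ j_\C^n$. Induction yields
\begin{equation}\label{mon}
\mu_n\langle y_0,\dots,y_n\rangle=y_0\cdots y_n,
\end{equation}
and we conclude by \eqref{kercoker}.
\end{proof}

\subsection{Free quantum groups and quantum permutation groups}

\begin{proof}[Proof of Theorem~\ref{AS}(1)]
For a free product of quantum groups $U_F^+$ and $O_F^+$, the ring $R$ is freely generated by the fundamental representations of the factors and the conjugates of the unitary ones (see \cite{b-t97,vv13}). Subtracting dimensions, we obtain a basis $x_1,\dots,x_m$ of $I$ as a right $R$-module. For the dual of a free group, the elements $g_i-1$ coming from free generators form such a basis. In either case, the products $x_{i_0}\cdots x_{i_n}$ form a basis of $I^{n+1}$.

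Vergnioux and Voigt \cite{vv13} proved the strong Baum-Connes property for the dual of~$\G$. By Baaj-Skandalis duality, it implies that a morphism in $KK^\G$ is invertible whenever it induces a KK-equivalence of crossed products. Consider
\[
(\tilde x_1,\dots,\tilde x_m)\colon\C^{\oplus m}\longrightarrow J\C.
\]
On the K-theory of crossed products, this is the isomorphism $R^{\oplus m}\to I$. The crossed products of $\C$ and $H$ are direct sums of algebras of compact operators. So those of $\C^{\oplus m}$ and $J\C$ satisfy the universal coefficient theorem, and our morphism is invertible in $KK^\G$.

Applying the powers of $J$, we conclude that the morphisms $\langle x_{i_0},\dots,x_{i_n}\rangle$ identify $J^{n+1}\C$ with a direct sum of $m^{n+1}$ copies of~$\C$. They therefore form a basis of~$M_n$. By \eqref{mon}, the map $\mu_n$ is injective with image $I^{n+1}$, and \eqref{kercoker} ends the proof.
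\end{proof}

For $S_N^+$, the individual maps $\alpha_n$ are not isomorphisms. Already $K_1(B_1)$ has rank $(N-1)^2$ by \cite{v-c17}. We have to show that such extra classes do not survive in the tower.

\begin{proof}[Proof of Theorem~\ref{AS}(2)]
Here $R=\Z[x]$, where $x:=[u]-N$ and $u$ is the defining representation \cite{b-t99}. Let $P:=\C^N$ with the defining action. We use two results of Voigt \cite[Section~5]{v-c17}. First, $H$ is K-amenable. Second, his projective resolution of $H$ and the strong Baum-Connes property show that $H$ is isomorphic in $KK^\G$ to the cone of
\begin{equation}\label{matrix}
\begin{pmatrix}\iota&&&-1\\&\ddots&&\vdots\\&&\iota&-1\\-1&\cdots&-1&\beta\end{pmatrix}
\colon\C^{\oplus N}\oplus P\longrightarrow P^{\oplus N}\oplus\C,
\end{equation}
where $\iota\in KK^\G(\C,P)$ and $\beta\in KK^\G(P,\C)$ satisfy $\beta\circ\iota=[u]$.

Call an object $D$ \emph{nilpotent} if $j_D^k=0$ for some~$k$. Suspensions and direct summands of nilpotent objects are nilpotent. Suppose that $D'\to D\to D''$ is part of an exact triangle, with $j^l_{D'}=0$ and $j^k_{D''}=0$. Then $j_D^k$ factors through some $g\colon J^kD\to D'$, and $g\circ j^l_{J^kD}=j^l_{D'}\circ J^lg=0$. Hence $j_D^{k+l}=0$. So, if two objects in an exact triangle are nilpotent, so is the third. By the octahedral axiom, the same holds for the cones of $f$, $g$ and $g\circ f$.

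Every object $TD$ is nilpotent. Indeed, by \eqref{fell}, its coaction factors as
\[
TD\longrightarrow T(D\ot H_u)\longrightarrow T(D\ot H).
\]
The first arrow has the left inverse $\id\ot\eps\ot\id$, and the second one is invertible by K-amenability. Thus $j_{TD}=0$ by \eqref{tri}. It follows that $H=T\C$ and all the cones $\Cone(j_\C^{n+1})$ are nilpotent.

Next, we simplify \eqref{matrix}. Subtract the first row from the rows $2,\dots,N$, and add the columns $2,\dots,N$ to the first column. Use the entry $-1$ of the first row to split off an isomorphism $P\to P$. What is left has one entry $\iota$ in each of the positions $(i,i)$, $2\le i\le N$, and the last row $(x,-1,\dots,-1)$. Now subtract the second column from the columns $3,\dots,N$, and add the rows $3,\dots,N$ to the second row. The last row becomes $(x,-1,0,\dots,0)$, and its entry $-1$ splits off an isomorphism $\C\to\C$. We arrive at
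\[
H\cong\Cone(\iota\circ x)\oplus\Cone(\iota)^{\oplus(N-2)}.
\]
Hence $\Cone(\iota\circ x)$ and $\Cone(\iota)$ are nilpotent. Therefore so is $\Cone(x)$, and so is $\Cone(x^{n+1})$ for every~$n$.

Put $\xi_n:=\langle x,\dots,x\rangle\colon\C\to J^{n+1}\C$. Since $j_\C^{n+1}\circ\xi_n=x^{n+1}$, the cone of $\xi_n$ is nilpotent. By naturality, there is a $k$ for which the composition
\[
J^{n+k+1}\C\stackrel{j^k}{\longrightarrow}J^{n+1}\C\longrightarrow\Cone(\xi_n)
\]
vanishes. The image of $M_{n+k}\to M_n$ is then contained in $\xi_nR$. By \eqref{mon}, the map $\mu_n$ sends $\xi_nR$ injectively onto $I^{n+1}$. Thus $\mu_{n+k}(M_{n+k})\subseteq I^{n+1}$, and $\operatorname{Ker}\mu_{n+k}$ is mapped to zero in~$M_n$. In view of \eqref{kercoker}, this is the completion property.
\end{proof}

\subsection{The $q$-deformations}
In this case we use continuity in $q$, as in the proof of \cite[Theorem~3.7]{dhn}.

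\begin{proof}[Proof of Theorem~\ref{AS}(3)]
Choose an interval $[a,b]\subseteq(0,\infty)$ containing $1$ and the given value of~$q$. The algebras $C(G_q)$ form a continuous field over it, generated by the entries of continuous families $(v_q)_q$ of representations \cite{nt11}. These families identify the rings $R(G_q)$ with $R(G)$ and preserve dimensions. The same applies to the semisimple group $G^k$. Let $\cH_k$ be the section algebra of the field $C((G^k)_q)=C(G_q)^{\ot k}$. By \cite[Theorem~6.1]{nt12}, every evaluation map $\cH_k\to C(G_q)^{\ot k}$ induces an isomorphism in K-theory.

Applying the coproduct to the $i$-th leg defines an injective $*$-homomorphism $\Delta_i\colon\cH_k\to\cH_{k+1}$, because $\Delta(v_q)=v_q\mt v_q$. Define subalgebras $\cE_{n,k}\subseteq C([0,1]^n,\cH_{n+k+1})$ by $\cE_{0,k}:=\cH_{k+1}$ and
\[
\cE_{n+1,k}:=\{f\in C([0,1],\cE_{n,k+1})\mid f(0)\in1\ot\cH_{k+1},\ f(1)\in\Delta_{n+1}(\cE_{n,k})\}.
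\]
Coassociativity and induction give $\Delta_i(\cE_{n,k})\subseteq\cE_{n,k+1}$ for $i\ge n+1$, so we have exact sequences
\[
0\longrightarrow C_0((0,1),\cE_{n,k+1})\longrightarrow\cE_{n+1,k}\longrightarrow\cH_{k+1}\oplus\cE_{n,k}\longrightarrow0.
\]
Evaluation at $q$ maps this sequence to the sequence \eqref{exE} for $G_q$, tensored with the nuclear algebra $C(G_q)^{\ot k}$. By the five lemma and induction on $n$, all the maps $\cE_{n,k}\to E_n(G_q)\ot C(G_q)^{\ot k}$ are isomorphisms in K-theory.

Similarly, put $\cB_0:=C([a,b])$ and
\[
\cB_{n+1}:=\{f\in C([0,1],\cE_{n,0})\mid f(0)\in C([a,b]),\ f(1)\in\cB_n\},
\]
and embed $\cB_{n+1}$ in $\cE_{n+1,0}$ by $f\mapsto f\ot1$. Comparing with \eqref{exB}, we find that the evaluations $\cB_n\to B_n(G_q)$ are isomorphisms in K-theory. We thus obtain isomorphisms
\[
K_*(B_n(G_q))\cong K_*(\cB_n)\cong K^*(B_nG)
\]
compatible with restriction. Applied to a family $(v_q)_q$, the formulas \eqref{wn} and \eqref{pn} define a projection over $\cB_n$ whose value at each $q$ represents $\alpha_n([v_q])$. Hence these isomorphisms also intertwine the maps~$\alpha_n$. The claim now follows from Theorem~\ref{cl2}.
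\end{proof}

\subsection{A quantum group without the completion property}
Unlike Theorem~\ref{cl1}, Theorem~\ref{cl2} does not extend to all compact matrix quantum groups.

\begin{theorem}\label{fail}
Let $\Gamma$ be the fundamental group of a closed hyperbolic integral homology $3$-sphere, and let $H=C^*_r(\Gamma)$ with $\Delta(g)=g\ot g$. Then, for every $n$, all modules associated with $E_n$ are stably free. On the other hand,
\[
K_0(B_n)\cong\Z^{n+1},\qquad K_1(B_n)=0,
\]
and the restriction maps are surjective in K-theory. In particular, $(H,\Delta)$ does not have the completion property.
\end{theorem}

\begin{proof}
Here $R=\Z[\Gamma]$, and $I/I^2$ is the abelianization of $\Gamma$, which is trivial. So $I=I^{n+1}$, and Lemma~\ref{kill} gives the first claim.

The group $\Gamma$ is torsion free and has the Haagerup property. By \cite{hk01,t-jl99}, the algebra $H$ is K-amenable and satisfies the universal coefficient theorem, and $K_*(H)$ is the K-homology of the homology sphere. Hence $K_0(H)=\Z[1]$ and $K_1(H)=\Z e_0$ are infinite cyclic.

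Assume inductively that $K_0(E_n)=\Z[1]$ and $K_1(E_n)=\Z e_n$ are infinite cyclic. By the K\"unneth formula, $K_0(E_n\ot H)$ has the basis $[1]$, $e_n\ot e_0$, and $K_1(E_n\ot H)$ has the basis $e_n\ot[1]$, $[1]\ot e_0$. By K-amenability and \eqref{lift},
\[
\delta_*(e_n)\in e_n\ot[1]+\Z([1]\ot e_0).
\]
The boundary map of \eqref{exE} is, up to sign, the difference of the maps induced by the inclusion $H\to E_n\ot H$ and by~$\delta$. It is therefore bijective on~$K_1$. On $K_0$, its kernel is generated by the unit and its cokernel is infinite cyclic. This proves the inductive claim for $E_{n+1}$.

Finally, $K_0(\C)\to K_0(E_n)$ is bijective. So the six-term sequence of \eqref{exB} gives, by induction, $K_1(B_{n+1})=0$ and an exact sequence
\[
0\longrightarrow K_1(E_n)\longrightarrow K_0(B_{n+1})\longrightarrow K_0(B_n)\longrightarrow0.\qedhere
\]
\end{proof}

\noindent
For this quantum group, the K-classes of associated modules detect nothing on any iterated join. The principal bundle $H\circledast^\Delta H$ is nevertheless non-trivial by Corollary~\ref{AH}.

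\end{document}
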